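\documentclass[11pt]{amsart}
\usepackage{amssymb,amsfonts,amsmath}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\newcommand{\nib}[1]{\noindent {\bf #1}}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Hamilton cycles in oriented graphs]{A short proof of the exact minimum degree condition for Hamilton cycles in oriented graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the theorem of Keevash, K\"uhn and Osthus that a sufficiently large oriented graph on $n$ vertices is Hamiltonian if all its in- and outdegrees are at least $\frac{3n-4}{8}$. The proof is self-contained and uses neither regularity nor absorption.
\end{abstract}
\maketitle

\section{Introduction}

Many sufficient conditions for Hamiltonicity are modelled on Dirac's theorem~\cite{Dirac}, by which minimum degree $n/2$ forces a Hamilton cycle in a graph of order $n\ge 3$. Ghouila-Houri~\cite{GH} showed that the same bound works for a digraph~$G$ if it is imposed on the \emph{minimum semi-degree} $\delta^0(G)$, the smallest of all the in- and outdegrees in~$G$.

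In 1979 Thomassen~\cite{Th} asked for the correct bound for \emph{oriented graphs}, that is, digraphs without loops or cycles of length two. H\"aggkvist~\cite{H} showed that about $3n/8$ is necessary, H\"aggkvist and Thomason~\cite{HT} showed that $(5/12+o(1))n$ is sufficient, and Kelly, K\"uhn and Osthus~\cite{Kelly} lowered this to $(3/8+o(1))n$. Keevash, K\"uhn and Osthus~\cite{KKO} then found the exact answer for large~$n$. Our purpose is to give a short proof of their result.

\begin{theo}[Keevash, K\"uhn and Osthus~\cite{KKO}]\label{main}
If $n$ is sufficiently large, then every oriented graph $G$ of order $n$ with $\delta^0(G)\ge (3n-4)/8$ has a Hamilton cycle.
\end{theo}

The proof in~\cite{KKO} has two parts. If $G$ is an expander, it applies the Regularity Lemma twice, together with a strong form of the Blow-up Lemma. Otherwise $G$ resembles H\"aggkvist's example, and a detailed classification of its vertices prepares another application of the Blow-up Lemma. The first part developed into the theorem of K\"uhn, Osthus and Treglown~\cite{KOT} that robust outexpanders of linear minimum semi-degree are Hamiltonian. Lo and Patel~\cite{LP} proved that theorem by absorption, and noted that this allows one to remove the Regularity Lemma from~\cite{KKO}. DeBiasio~\cite{DeB} recently gave another regularity-free proof, which yields every orientation of a Hamilton cycle and uses containers and sorting networks. An Ore-type extension of Theorem~\ref{main} was obtained in~\cite{Ore} by combining absorption, regularity and a structural analysis of the extremal case.

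We keep the division into two cases and shorten both. In an expander we show directly that a $1$-factor with the fewest short cycles, and subject to this the fewest cycles, is a Hamilton cycle. This reproves the theorem of~\cite{KOT} in about a page. In the extremal case we classify each vertex twice, once as a tail and once as a head of an edge. Moving a vertex then changes the relevant imbalance by exactly one, and a single inequality provides a matching which corrects whatever imbalance remains. Two applications of the result on expanders finish the proof. The only results we assume are Hall's theorem and the existence of Euler tours.

Several ingredients come from earlier work. The four-part partition and the degree estimates in Section~\ref{extremal}, as well as the use of a matching of atypical edges, are adapted from~\cite{KKO}. Lo and Patel~\cite{LP} also begin with a $1$-factor having few cycles, and their absorbers are built on alternating paths. Buci\'c, Jahn, Pokrovskiy and Sudakov~\cite{BJPS} used ordered blow-ups of alternating cycles to control the number of cycles in a $2$-factor of a Hamiltonian graph. The deduction of Corollary~\ref{merge} is a device from~\cite{CKKO}. Separate partitions for tails and heads, balanced by a path system, were used for regular digraphs by Lo, Patel and Y{\i}ld{\i}z~\cite{LPY1,LPY2}, and Euler tours are a familiar means of joining up paths (see e.g.~\cite{KLOS}). What appears to be new is the way in which cycles are merged in Section~\ref{nonextremal}, and the short reduction of the extremal case in Section~\ref{proof}.

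After fixing notation in Section~\ref{notation}, we recall the extremal example in Section~\ref{extremal} and prove two lemmas suggested by it. Section~\ref{tools} contains the basic facts about expanders, and Section~\ref{nonextremal} shows that they are Hamiltonian. Theorem~\ref{main} is deduced in Section~\ref{proof}.

\section{Notation}\label{notation}

Paths, cycles and walks are always directed, and $|P|$ is the number of vertices of a path~$P$. A general digraph may have loops and cycles of length two, and a loop counts as a cycle. The edge $xy$ has \emph{tail}~$x$ and \emph{head}~$y$. A \emph{matching} is a set of vertex-disjoint edges. We write $V$ for the vertex set of~$G$, and $N^+(S)$ for the set of outneighbours of vertices in~$S$.

For sets $S,T\subseteq V$, \emph{not necessarily disjoint}, $E(S,T)$ is the set of edges with tail in~$S$ and head in~$T$, and $e(S,T):=|E(S,T)|$. An \emph{$(S,T)$-factor} is a subset of $E(S,T)$ in which each vertex of~$S$ occurs exactly once as a tail and each vertex of~$T$ exactly once as a head. A \emph{$1$-factor} is a $(V,V)$-factor, or equivalently a spanning union of disjoint cycles. Once a $1$-factor is specified, $v^+$ denotes the successor of~$v$ in it, and $S^+:=\{v^+: v\in S\}$.

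We write $a\ll b$ to mean that $a$ is positive and sufficiently small in terms of~$b$. Statements involving $o(\cdot)$ refer to a sequence of oriented graphs whose orders~$n$ tend to infinity. All vertex sets then depend on the member of the sequence, and $n$ is assumed to be large.

\section{The extremal example}\label{extremal}

H\"aggkvist's example~\cite{H} has four classes $A,B,C,D$ of size about $n/4$, with $|D|=|B|+1$. It contains all edges from $A$ to~$B$, from $B$ to~$C$, from $C$ to~$D$ and from $D$ to~$A$, almost regular tournaments on $A$ and on~$C$, and an almost regular bipartite tournament between $B$ and~$D$. The sets $S:=A\cup D$ and $T:=C\cup D$ satisfy $e(S,T)=0$ and $|S|+|T|=n+1$, which rules out a $1$-factor. Suitable choices give minimum semi-degree $\lceil (3n-4)/8\rceil-1$ (see~\cite[Section~3]{KKO}), so Theorem~\ref{main} is sharp.

We will use the example only as motivation. For the rest of this section let $G$ be an oriented graph of order~$n$ with $\delta:=\delta^0(G)\ge (3n-4)/8$. Given any $S,T\subseteq V$, we define their \emph{parts} to be
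\[
A:=S\sm T,\qquad B:=V\sm(S\cup T),\qquad C:=T\sm S,\qquad D:=S\cap T.
\]
Note that $|S|+|T|-n=|D|-|B|$. Since $G$ is oriented, averaging the outdegrees over~$A$, the indegrees over~$C$ and the total degrees over~$D$ gives
\begin{align}
\delta&\le \frac{|A|-1}{2}+|B|+\frac{e(A,T)}{|A|},\label{eqA}\\
\delta&\le \frac{|C|-1}{2}+|B|+\frac{e(S,C)}{|C|},\label{eqC}\\
2\delta&\le n-|D|+\frac{2e(D,D)}{|D|},\label{eqD}
\end{align}
whenever the respective denominator is non-zero. The following lemma is the only place where we need the exact degree bound.

\begin{lemma}\label{count}
Suppose that each part of $S,T$ has size at least $n/5$, and that $t:=|S|+|T|-n$ is positive. Then $e(S,T)\ge tn/20$.
\end{lemma}

\begin{proof}
Both $e(A,T)+e(D,D)$ and $e(S,C)+e(D,D)$ are at most $e(S,T)$. So adding \eqref{eqA}--\eqref{eqD} and substituting $|A|+|C|=n-|B|-|D|$ gives
\[
\frac{3n-4}{2}\le 4\delta\le \frac{3n-3t}{2}-1+\frac{10\,e(S,T)}{n}.
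\]
Hence $10\,e(S,T)/n\ge 3t/2-1\ge t/2$.
\end{proof}

\begin{lemma}\label{quarters}
Suppose that $S$ and $T$ are non-empty, $|S|+|T|\ge n-o(n)$ and $e(S,T)=o(|S||T|)$. Then each part of $S,T$ has size $n/4+o(n)$. In particular, both $S$ and $T$ have size $n/2+o(n)$.
\end{lemma}

\begin{proof}
It suffices to consider subsequences along which $|A|/n$, $|B|/n$, $|C|/n$, $|D|/n$ have limits $a,b,c,d$. Then $a+b+c+d=1$ and $b\le d$, and \eqref{eqD} shows that $d\le 1/4$. Some vertex of~$S$ has only $o(n)$ outneighbours in $T=V\sm(A\cup B)$, so $a+b\ge 3/8$. Similarly $c+b\ge 3/8$. Thus $a,c>0$, and now \eqref{eqA} and \eqref{eqC} give
\[
a/2+b\ge 3/8\qquad\text{and}\qquad c/2+b\ge 3/8.
\]
As $b\le 1/4$, it follows that $a,c\ge 1/4$. Adding the two inequalities and using $a+c\le 1-2b$, we also get $b\ge 1/4$. So all four limits are at least $1/4$, and hence equal to $1/4$.
\end{proof}

\section{Expanders and other tools}\label{tools}

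Let $0<\alpha\le 1$, and let $X,Y$ be sets of vertices of a digraph~$G$ with $|X|=|Y|$. We call the pair $(X,Y)$ \emph{$\alpha$-expanding} if
\[
e(S,T)\ge \alpha|S||T|\quad\text{for all $S\subseteq X$ and $T\subseteq Y$ with $|S|+|T|\ge |X|$.}
\]
We call $G$ an \emph{$\alpha$-expander} if $(V,V)$ is $\alpha$-expanding. For a bijection $f:X\to Y$, let $G_f$ be the digraph on~$X$ in which $uv$ is an edge precisely when $uf(v)$ is an edge of~$G$.

\begin{prop}\label{hall}
If $(X,Y)$ is $\alpha$-expanding, then $G$ has an $(X,Y)$-factor, and $G_f$ is an $\alpha$-expander for every bijection $f:X\to Y$.
\end{prop}

\begin{proof}
If some $S\subseteq X$ had $|N^+(S)\cap Y|<|S|$, then $S$ and $T:=Y\sm N^+(S)$ would be non-empty sets with $|S|+|T|>|X|$ and $e(S,T)=0$. So the first assertion follows from Hall's theorem. The second holds because $e_{G_f}(S,T)=e_G(S,f(T))$.
\end{proof}

Next we show by a standard argument (cf.~\cite[Section~3]{LP}) that expanders contain many short walks.

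\begin{lemma}\label{walks}
Let $H$ be an $\alpha$-expander on $m$ vertices, and put $\nu:=\alpha^2/2$ and $k:=\lceil 1/\nu\rceil$. For any vertices $x,y$, possibly equal, $H$ contains at least $(\nu m)^k$ walks of the form $xv_1\dots v_ky$.
\end{lemma}

\begin{proof}
Let $N_1$ be the outneighbourhood of~$x$. Applying the definition to $\{x\}$ and $V(H)$ gives $|N_1|\ge\alpha m$. Let $N_{i+1}$ be the set of vertices with at least $\nu m$ inneighbours in~$N_i$. We claim that
\[
|N_{i+1}|\ge\min\{m,\ |N_i|+\nu m\}\quad\text{for all $i\ge 1$.}
\]
Otherwise consider the first $i$ for which this fails, so that $|N_i|\ge\alpha m$. The set $T:=V(H)\sm N_{i+1}$ is non-empty, and by adding fewer than $\nu m$ vertices to~$N_i$ we obtain a set~$S$ with $|S|+|T|\ge m$. Each vertex of~$T$ has fewer than $2\nu m\le\alpha|S|$ inneighbours in~$S$, a contradiction.

Thus $y\in N_{k+1}=V(H)$. Working backwards from~$y$, we have at least $\nu m$ choices for each of $v_k\in N_k,\dots,v_1\in N_1$ in turn.
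\end{proof}

The last tool is a special case of a theorem of Erd\H{o}s~\cite{E}. We include its proof.

\begin{lemma}\label{box}
Let $|U|=m$ and let $\mathcal E\subseteq U^r$ satisfy $|\mathcal E|\ge cm^r$, where $c>0$ and $m>rc^{-2^r}$. Then there are sets $W_1,\dots,W_r$ of size two with $W_1\times\dots\times W_r\subseteq \mathcal E$.
\end{lemma}

\begin{proof}
Pick $a_1,b_1,\dots,a_r,b_r\in U$ independently and uniformly. Let $p_j$ be the probability that
\[
\{a_1,b_1\}\times\dots\times\{a_j,b_j\}\times\{a_{j+1}\}\times\dots\times\{a_r\}\subseteq \mathcal E.
\]
Then $p_0\ge c$. Conditioning on all choices except $a_j,b_j$ and applying the Cauchy--Schwarz inequality gives $p_j\ge p_{j-1}^2$. So $p_r\ge c^{2^r}>r/m$, while the probability that $a_i=b_i$ for some~$i$ is at most $r/m$.
\end{proof}

\section{The non-extremal argument}\label{nonextremal}

\begin{theo}\label{expander}
For every $0<\alpha\le 1$ there is an $m_0=m_0(\alpha)$ such that every $\alpha$-expander $G$ on $m\ge m_0$ vertices has a Hamilton cycle.
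\end{theo}

\begin{proof}
Let $\nu$ and $k$ be as in Lemma~\ref{walks}, and choose constants with
\[
1/m_0\ll\eps\ll\gamma\ll\alpha.
\]
Call a cycle \emph{short} if it has fewer than $\gamma m$ vertices. By Proposition~\ref{hall}, $G$ has a $1$-factor. Choose a $1$-factor~$F$ with as few short cycles as possible and, subject to this, with as few cycles as possible. Let $H:=G_f$, where $f(v):=v^+$. Thus $uv\in E(H)$ if and only if $uv^+\in E(G)$, and $H$ is an $\alpha$-expander by Proposition~\ref{hall}.

\medskip

\nib{Step 1.} \emph{$F$ has no short cycle.}

\medskip

Suppose that $v_0$ lies on a short cycle. Say that two vertices are \emph{close} if they are equal or $F$ contains a path with fewer than $\gamma m$ edges from one of them to the other. Each vertex is close to at most $3\gamma m$ vertices. So at most $\binom{k+1}{2}3\gamma m^k<(\nu m)^k$ choices of $v_1,\dots,v_k$ make two of $v_0,\dots,v_k$ close. By Lemma~\ref{walks}, $H$ therefore contains a cycle $v_0v_1\dots v_kv_0$ on which no two vertices are close.

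Delete the edges $v_iv_i^+$ from~$F$. The affected cycles fall into paths $P_0,\dots,P_k$, where $P_i$ starts at~$v_i^+$ and ends at some~$v_j$. If $|P_i|<\gamma m$, then $v_j$ is close to~$v_i$, so $j=i$ and $P_i$ spans a short cycle of~$F$. Now add the edges $v_iv_{i+1}^+$, with indices modulo $k+1$. This joins the $P_i$ into new cycles and gives another $1$-factor of~$G$.

If none of the new cycles is short, then the number of short cycles has decreased. Suppose that one of them is short. Then every $P_i$ on it ends at~$v_i$ and so is followed by~$P_{i+1}$. Hence it contains all of $P_0,\dots,P_k$, and we have replaced $k+1\ge 2$ short cycles by one. Either outcome contradicts the choice of~$F$.

\medskip

\nib{Step 2.} \emph{$F$ has only one cycle.}

\medskip

Suppose that $C$ and $C'$ are distinct cycles of~$F$. By Step~1 there are at most $1/\gamma$ cycles in~$F$, so we can cut them into a total of at most $3/\eps$ disjoint paths, called \emph{segments}, each with at most $\eps m$ vertices.

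Put $r:=2k+2$. By Step~1 and Lemma~\ref{walks}, $H$ contains at least $\gamma^2\nu^{2k}m^r$ closed walks $v_1\dots v_rv_1$ with $v_1\in C$ and $v_{k+2}\in C'$. At most $r^2\eps m^r$ of them have two of $v_1,\dots,v_r$ in the same segment, which leaves at least $\eps m^r$ others. By averaging, there are distinct segments $I_1,\dots,I_r$, with $I_1\subseteq C$ and $I_{k+2}\subseteq C'$, such that at least $\eps(\eps/3)^rm^r$ of these walks have $v_i\in I_i$ for all~$i$. Lemma~\ref{box} now provides two-element sets $W_i=\{a_i,b_i\}\subseteq V(I_i)$ such that $H$ contains all edges from $W_i$ to $W_{i+1}$, with indices modulo~$r$. In other words,
\begin{equation}\label{complete}
\text{$G$ contains all four edges from $W_i$ to $W_{i+1}^+$, for every $i$.}
\end{equation}
We may assume that $a_i$ precedes $b_i$ on~$I_i$.

Let $W:=W_1\cup\dots\cup W_r$, and delete from~$F$ the edges $ww^+$ with $w\in W$. The cycles which meet~$W$ fall into $2r$ paths, each starting in~$W^+$ and ending in~$W$. Form a directed multigraph~$R$ on $\{1,\dots,r\}$ with one edge for each path: a path from $W_{i+1}^+$ to~$W_j$ is represented by an edge from $i$ to~$j$. Every vertex of~$R$ has in- and outdegree two. Since $I_i$ contains no vertex of~$W$ besides $a_i$ and~$b_i$, the subpath of~$I_i$ from $a_i^+$ to~$b_i$ is one of our paths, and it is represented by an edge from $i-1$ to~$i$. So $R$ is connected, and thus has an Euler tour.

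This tour orders the $2r$ paths cyclically in such a way that a path ending in~$W_j$ is always followed by one starting in~$W_{j+1}^+$. By~\eqref{complete}, we can join them in this order into a single cycle of~$G$. We have merged all the cycles which meet~$W$, including $C$ and~$C'$, and left the others unchanged. The resulting $1$-factor has no short cycles and has fewer cycles than~$F$, a contradiction.
\end{proof}

For the extremal case we need the following reformulation.

\begin{cor}\label{merge}
Let $(X,Y)$ be an $\alpha$-expanding pair in a digraph~$G$, with $|X|\ge m_0(\alpha)$, and let $F$ be a $1$-factor of~$G$ containing an $(X,Y)$-factor. Then we can replace the latter by another $(X,Y)$-factor so that the cycles of~$F$ which meet~$X$ are merged into a single cycle, and all other cycles are unchanged.
\end{cor}

\begin{proof}
When we delete the $(X,Y)$-factor, the cycles which meet~$X$ fall into $|X|$ disjoint paths from $Y$ to~$X$ (some may be single vertices). For $x\in X$, let $f(x)$ be the first vertex of the path ending at~$x$. Then $f:X\to Y$ is a bijection, so $G_f$ has a Hamilton cycle by Proposition~\ref{hall} and Theorem~\ref{expander}. The edges $uf(v)$ corresponding to the edges $uv$ of this cycle form an $(X,Y)$-factor which joins the paths into one cycle.
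\end{proof}

\nib{Remark.} Theorem~\ref{expander} contains the result of~\cite{KOT} mentioned in the introduction. Indeed, let $G$ have order~$m$ and $\delta^0(G)\ge 2\tau m$, and suppose that $G$ is a robust $(\mu,\tau)$-outexpander. This means that whenever $\tau m\le |S|\le(1-\tau)m$, at least $|S|+\mu m$ vertices have at least $\mu m$ inneighbours in~$S$. Let $|S|+|T|\ge m$. If $|S|$ is in the above range then $e(S,T)\ge\mu^2m^2$, and otherwise the degree condition gives $e(S,T)\ge\tau|S||T|$. So $G$ is a $\min\{\mu^2,\tau\}$-expander.

\section{Proof of Theorem~\ref{main}}\label{proof}

Suppose that the theorem is false, and consider a sequence of counterexamples~$G$ whose orders~$n$ tend to infinity.

\medskip

\nib{Case 1.} \emph{For some $\alpha>0$, infinitely many of the $G$ are $\alpha$-expanders.}

\medskip

This contradicts Theorem~\ref{expander}.

\medskip

\nib{Case 2.} \emph{There is no such $\alpha$.}

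\medskip

Then there are non-empty sets $S_1,T_2\subseteq V$ with $|S_1|+|T_2|\ge n$ and $e(S_1,T_2)=o(|S_1||T_2|)$. Put $S_2:=V\sm S_1$ and $T_1:=V\sm T_2$. By Lemma~\ref{quarters},
\begin{equation}\label{parts}
|S_i\cap T_j|=n/4+o(n)\quad\text{for all $i,j\in\{1,2\}$.}
\end{equation}
Our aim is to turn $(S_1,T_1)$ and $(S_2,T_2)$ into expanding pairs by changing $o(n)$ vertices. Call a vertex an \emph{$i$-tail} if it has at least $n/100$ outneighbours in~$T_i$, and an \emph{$i$-head} if it has at least $n/100$ inneighbours in~$S_i$. By the degree condition, every vertex is a $1$-tail or a $2$-tail (possibly both), and likewise for heads.

\medskip

\nib{Claim 2.1.} \emph{For $i=1,2$, all but $o(n)$ vertices of~$S_i$ are $i$-tails, and all but $o(n)$ vertices of~$T_i$ are $i$-heads.}

\begin{proof}
A vertex of~$S_1$ which is not a $1$-tail has more than $n/3$ outneighbours in~$T_2$, so there are only $o(n)$ such vertices. Now let $Z\subseteq S_2$ be any non-empty set of at most $n/30$ vertices which are not $2$-tails. By~\eqref{parts}, we can apply Lemma~\ref{count} to $S_1\cup Z$ and~$T_2$, with $t\ge|Z|$. This gives
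\[
|Z|n/20\le e(S_1\cup Z,T_2)\le o(n^2)+|Z|n/100,
\]
so $|Z|=o(n)$. This proves the assertion about tails. The one about heads follows by reversing all edges, which exchanges the roles of $S_1$ and~$T_2$, and those of $S_2$ and~$T_1$.
\end{proof}

\nib{Claim 2.2.} \emph{There are a matching $M$ in~$G$ and sets $X_1,X_2,Y_1,Y_2$ such that, for $i=1,2$,
\begin{itemize}
\item[{\rm (a)}] the tails of the edges in~$M$ together with $X_1$ and $X_2$ partition~$V$, and so do their heads together with $Y_1$ and~$Y_2$;
\item[{\rm (b)}] $X_i$ consists of $i$-tails and $Y_i$ consists of $i$-heads;
\item[{\rm (c)}] $X_i$ differs from $S_i$, and $Y_i$ differs from $T_i$, in $o(n)$ vertices;
\item[{\rm (d)}] $|X_i|=|Y_i|$.
\end{itemize}}

\begin{proof}
By Claim~2.1, there are partitions $V=X_1\cup X_2$ and $V=Y_1\cup Y_2$ which satisfy (b) and~(c). Consider the imbalance
\[
t:=|X_1|-|Y_1|=|Y_2|-|X_2|,
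\]
which is $o(n)$ by~\eqref{parts}. Moving one vertex to the other class of one of the two partitions changes $t$ by exactly one. We make such moves for as long as we can reduce $|t|$ without violating~(b). There are only $o(n)$ moves, so (c) is preserved. If we reach $t=0$, we take $M:=\emptyset$. Otherwise we assume that we stop with $t>0$. (For $t<0$, exchange the indices $1$ and $2$ in the rest of the proof of the claim.)

Since no further move is possible, $X_1$ contains no $2$-tail and $Y_2$ contains no $1$-head. So by~(c), each vertex is the tail of at most $n/100+o(n)$ edges of $E(X_1,Y_2)$, and the head of at most as many. Hence each edge of $E(X_1,Y_2)$ meets at most $n/25+o(n)<n/20$ edges of this set, itself included. On the other hand $|X_1|+|Y_2|-n=t$, so \eqref{parts}, (c) and Lemma~\ref{count} give $e(X_1,Y_2)\ge tn/20$. We can therefore choose a matching $M\subseteq E(X_1,Y_2)$ of size~$t$ greedily. Removing its tails from~$X_1$ and its heads from~$Y_2$ yields sets which satisfy (a)--(d).
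\end{proof}

\nib{Claim 2.3.} \emph{There is a constant $\alpha>0$ such that $(X_1,Y_1)$ and $(X_2,Y_2)$ are $\alpha$-expanding for all large~$n$.}

\begin{proof}
If not, then after passing to a subsequence we have a fixed~$i$ and non-empty sets $P\subseteq X_i$ and $Q\subseteq Y_i$ with
\[
|P|+|Q|\ge |X_i|=n/2+o(n)\qquad\text{and}\qquad e(P,Q)=o(|P||Q|).
\]
Some vertex of~$P$ has only $o(n)$ outneighbours in~$Q$. By (b) and~(c) it has at least $n/100-o(n)$ outneighbours in~$Y_i$, so $|P|\ge|Y_i\sm Q|\ge n/100-o(n)$. In the same way $|Q|\ge n/100-o(n)$. Define
\[
(S,T):=\begin{cases}(P,\ Q\cup T_2)&\text{if $i=1$,}\\ (P\cup S_1,\ Q)&\text{if $i=2$.}\end{cases}
\]
By~(c) we have $|S|+|T|\ge n-o(n)$ and
\[
e(S,T)\le e(P,Q)+e(S_1,T_2)+o(n^2)=o(|S||T|).
\]
But one of $S,T$ has size at least $n/2+n/100-o(n)$, contrary to Lemma~\ref{quarters}.
\end{proof}

By Claim~2.3 and Proposition~\ref{hall}, $G$ has an $(X_1,Y_1)$-factor and an $(X_2,Y_2)$-factor. By~(a), these form a $1$-factor together with~$M$. Apply Corollary~\ref{merge} first to $(X_1,Y_1)$ and then to $(X_2,Y_2)$. Each application only merges cycles. So we obtain a $1$-factor, still made up of~$M$ and an $(X_i,Y_i)$-factor for each~$i$, in which all of~$X_1$ lies on one cycle~$C_1$ and all of~$X_2$ lies on one cycle~$C_2$.

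By \eqref{parts} and~(c), there is a vertex in $X_2\cap Y_1$. It lies on~$C_2$ and its predecessor lies in~$X_1$, so $C_1=C_2$. Any other cycle would avoid $X_1\cup X_2$ and so would consist of edges of~$M$, which is impossible as $M$ is a matching. Thus $C_1$ is a Hamilton cycle of~$G$. This contradiction proves Theorem~\ref{main}. \qed

\end{document}
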